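\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\newcommand{\rr}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\VV}{\mathscr V}
\newcommand{\U}{\mathscr U}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\vv}{\mathsf v}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{{\Large\textbf{Generic divergence of time delay in $N$-body scattering}}}
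\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the symmetrized time delay does not exist for generic short-range $N$-body systems.
We consider $N\ge3$ particles in dimension $d\ge3$, with smooth pair potentials decaying like
$|x|^{-\mu}$, $1<\mu<2$, and the collision at positive energy of a bound pair with the cluster
formed by the other particles. For a residual set of potentials, every smooth incoming wave packet
and every $\theta<1$, the time delay in the ball of radius $r$ exceeds $r^\theta$ for arbitrarily
large $r$. We also prove that the scattering matrix, which is known to be strongly continuous, is
generically H\"older continuous on no interval of positive energies. The main tool is a
monotonicity property of the distribution of $|x|/t$, valid for all potentials in the class.
\end{abstract}

\section{Introduction}

This paper deals with the existence of time delay in the quantum $N$-body problem. When several
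channels are open, the full sojourn time has to be compared with the mean of the incoming and
outgoing free sojourn times. The first argument given by G\'erard and Tiedra de Aldecoa \cite{GT}
for this symmetrized definition is that it still has a limit in multichannel processes, $N$-body
scattering included. We prove that under standard short-range hypotheses this is generically false.
Our results are the following:
\begin{enumerate}
\item[(A)] For generic potentials, the symmetrized time delay diverges for \emph{every} smooth wave
packet of positive energy describing the collision of a bound pair with a second cluster. Along a
sequence of radii it grows faster than $r^\theta$ for each $\theta<1$ (Theorem \ref{main}).
\item[(B)] For generic potentials, the scattering matrix is H\"older continuous on no interval of
positive energies, even on a fixed smooth vector. In fact any prescribed modulus of continuity
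fails generically (Theorem \ref{matrix}). So the derivative in the Eisenbud-Wigner formula does not
exist as a locally bounded function of the energy.
\item[(C)] For all potentials, the distribution of $|x|/t$ moves towards higher speeds as time
increases, up to an error $O(t^{-1/20})$ (Proposition \ref{monotone}).
\end{enumerate}

We now fix the setting. Let $N\ge3$, $d\ge3$, $1<\mu<2$ and $m_1,\ldots,m_N>0$. The configuration
space is $X:=\{x\in\rr^{dN}\mid\sum m_ix_i=0\}$ with norm $|x|^2:=\sum m_i|x_i|^2$. We write $Q$
and $P$ for the position and momentum operators in $\HH:=L^2(X)$, and set
$$
H:=\tfrac12P^2+V(Q),\qquad V(x):=\sum_{i<j}V_{ij}(x_i-x_j).
$$
The pair potentials belong to the space $\VV$ of real $U\in C^\infty(\rr^d)$ such that
$\jb x^{\mu+|k|}\partial^kU(x)\to0$ at infinity for each multi-index $k$, where
$\jb x:=(1+|x|^2)^{1/2}$. With the corresponding supremum seminorms, $\VV$ is a Fr\'echet space in
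which $C_c^\infty$ is dense. An \emph{interaction} is an element $V=(V_{ij})$ of
$\VV^{N(N-1)/2}$. A property is \emph{generic} if it holds on a countable intersection of dense
open sets of interactions. Such a set is dense, so it contains arbitrarily weak interactions.

A cluster decomposition $a$ splits $X$ into the internal space $X^a$ and the intercluster space
$X_a$, and we write $x=x^a+x_a$. A channel $\alpha$ consists of a decomposition $a$ with at least
two clusters and a normalized eigenfunction $\Phi_\alpha$, with eigenvalue $\lambda_\alpha$, of the
internal Hamiltonian $H^a$. For each $a$ the $\Phi_\alpha$ form an orthonormal basis of the pure
point subspace. Set $H_\alpha:=\frac12P_a^2+\lambda_\alpha$ in $L^2(X_a)$ and
$$
W^\pm_\alpha\varphi:=\lim_{t\to\pm\infty}\e^{\ii tH}
\big(\Phi_\alpha\otimes\e^{-\ii tH_\alpha}\varphi\big).
$$
Let $W^\pm:\bigoplus_\alpha L^2(X_a)\to\HH$ be the sum of these operators, and $S:=(W^+)^*W^-$.
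For $\varphi=(\varphi_\alpha)$ and $r>0$, the full and free sojourn times are
$$
T_r(\varphi):=\int_\rr\dd t\,\big\|\one_{|Q|<r}\,\e^{-\ii tH}W^-\varphi\big\|^2,\qquad
T^0_r(\varphi):=\sum_\alpha\int_\rr\dd t\,
\big\|\one_{|Q_a|<r}\,\e^{-\ii tH_\alpha}\varphi_\alpha\big\|^2,
$$
and the symmetrized time delay is
$$
\tau_r(\varphi):=T_r(\varphi)-\tfrac12\big[T^0_r(\varphi)+T^0_r(S\varphi)\big].
$$

For two particles and smooth short-range potentials, the time delay converges and equals the
Eisenbud-Wigner time delay \cite{ACS,Wang}. The multichannel definition goes back to Smith
\cite{Smith} and was developed for the $N$-body problem in \cite{OB,BO,Martin}. Convergence has been
proved for waveguides \cite{Tiedra} and for step potentials \cite{AJ}. Richard and Tiedra de Aldecoa
\cite{RT} proved it in an abstract framework meant to include $N$-body systems. Like
\cite[Thm.~4.6]{GT}, their theorem assumes that $S\varphi$ belongs to a weighted space, and they
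leave the verification of this assumption for $N$-body systems open. We show that it generically
fails for every positive weight. As for the $N$-body scattering matrix, Skibsted \cite{Sk23} proved
that it is strongly continuous at all energies outside thresholds and eigenvalues (norm continuity
can fail, see the discussion there). By (B), strong continuity admits no quantitative version, even
for smooth potentials.

The divergence is caused by a sequence of shape resonances of the pair accumulating at zero energy.
The collision excites them at any positive total energy, so it does not help to keep the total
energy away from thresholds. Three ideas are borrowed. The convex function of Section \ref{tools}
and its use in commutators come from Graf \cite{Graf}, Derezi\'nski \cite{Der} and Yafaev
\cite{Yaf93}. The effect of a slowly decaying repulsive tail at zero energy was studied in
\cite{Yaf82}. The use of Baire's theorem follows Simon \cite{Simon}.

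Section \ref{tools} contains two technical lemmas, and Section \ref{classical} explains the
mechanism in classical terms. In Section \ref{sojourn} we derive from (C) a lower bound on $\tau_r$.
In Section \ref{excitation} we construct interactions for which the collision excites a long-lived
pair. Statements (A) and (B) are proved in Sections \ref{delay} and \ref{stationary}, and (C) in the
appendix. Scalar products are antilinear in the first argument. Unless stated otherwise, constants
are locally uniform in the interaction.

\section{Convex functions and zero-energy states}\label{tools}

The first lemma is a version of Graf's construction \cite{Graf,Der}.

\begin{lemma}\label{convex}
For each $L\ge1$ there is a smooth convex function $M$ on $X$ such that
$$
\big|M(x)-|x|\big|\le CL,\qquad|\partial^kM|\le C_kL^{1-|k|}\quad(|k|\ge1),\qquad
|\nabla M\cdot\nabla V|\le CL^{-2},
$$
with constants independent of $L$.
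\end{lemma}

\begin{proof}
The family $\{X_b\}$ is closed under intersection. There is $C_0$ such that
$|x^c|\le C_0(|x^a|+|x^b|)$ whenever $X_c=X_a\cap X_b$. Put $\nu_b:=(4C_0^2+2)^{\dim X^b}$ and
$$
M_0(x):=\max_b\big(|x_b|^2+\nu_b\big)^{1/2}
=\Big(|x|^2+\max_b\big(\nu_b-|x^b|^2\big)\Big)^{1/2}.
$$
This function is convex and $1$-Lipschitz, and $M_0-|x|$ is bounded. Let $|x^a|\le1$ and let $b$
realize the maximum. Comparison with $X_b=X$ gives $|x^b|^2\le\nu_b$. If $X_b\not\subset X_a$, then
$X_c:=X_a\cap X_b$ is smaller than $X_b$, and
$$
\nu_c-|x^c|^2\ge(4C_0^2+2)\nu_b-4C_0^2\nu_b>\nu_b,
$$
which contradicts maximality. Hence $M_0$ depends only on $x_a$ in the region $|x^a|\le1$.

Let $M_1$ be the convolution of $M_0$ with a nonnegative mollifier supported in $|x|\le\frac12$, and
set $M(x):=LM_1(x/L)$. The first two bounds are clear. If $a$ is the decomposition whose only
nontrivial cluster is $\{i,j\}$, then $\nabla M\cdot\nabla V_{ij}$ vanishes for $|x^a|\le L/2$, and
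is $O(L^{-1-\mu})$ elsewhere.
\end{proof}

The second lemma is the place where we need $\mu<2$.

\begin{lemma}\label{zero}
The set of $U\in\VV$ for which $\frac12P^2+U$ in $L^2(\rr^d)$ has a Schwartz eigenfunction with
eigenvalue $0$ is dense in $\VV$.
\end{lemma}

\begin{proof}
Let $U_0\in C^\infty_c$ and $\mu<\nu'<\nu<2$. Let $\chi\in C^\infty_c$ satisfy $0\le\chi\le1$ and
$\chi=1$ on the unit ball. For $\delta>0$, $\rho\ge1$ and $0\le s\le1$ put
$$
U_s(z):=U_0(z)+\delta\jb z^{-\nu}-s\rho^{-\nu'}\chi(z/\rho).
$$
Thus $s=0$ gives $U_0+\delta\jb z^{-\nu}$, and all these potentials are as close as we like to the
given one in $\VV$ if $\delta$ is small and $\rho$ is large. Fix $\delta$, and let $\mathcal G$ be
the completion of $C^\infty_c$ for the form $\frac12\|\nabla f\|^2+\delta\|\jb z^{-\nu/2}f\|^2$.
By Rellich's theorem, the form $q_s(f):=\frac12\|\nabla f\|^2+\int U_s|f|^2$ is represented in
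$\mathcal G$ by the identity plus a compact operator depending continuously on $s$.

The number of negative eigenvalues of this operator at $s=0$ is finite and independent of $\rho$.
On the other hand, for $f\in C^\infty_c(\{\frac12<|z|<1\})$ one has
$$
q_1\big(f(\cdot/\rho)\big)=\rho^d\big(O(\rho^{-\nu})-\rho^{-\nu'}\|f\|^2\big),
$$
uniformly on the unit sphere of any finite-dimensional space of such $f$. So the number of negative
eigenvalues at $s=1$ tends to infinity with $\rho$. For large $\rho$, some $q_s$ therefore has a
nonzero kernel element $u\in\mathcal G$.

Let $k>0$ and $w:=\jb z^k/(1+\epsilon\jb z^k)$. Then $|\nabla w|\le kw/\jb z$, and multiplication by
$w$ preserves $\mathcal G$. Testing the equation against $w^2u$ gives
$q_s(wu)=\frac12\|u\nabla w\|^2$, whence
$$
\int\big(U_s-\tfrac12k^2\jb z^{-2}\big)w^2|u|^2\le0.
$$
Since $\nu<2$, the bracket exceeds $\frac\delta2\jb z^{-\nu}$ outside a compact set. Letting
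$\epsilon\to0$ we get $\jb z^{k-\nu/2}u\in L^2$ for all $k$. By elliptic regularity $u$ is a Schwartz
function.
\end{proof}

\section{Late break-up in classical scattering}\label{classical}

This section only motivates the proofs. Along a classical trajectory, Lemma \ref{convex} gives
$$
\frac{\dd^2}{\dd t^2}M(x(t))=\dot x\cdot M''\dot x-\nabla M\cdot\nabla V\ge-CL^{-2}.
$$
Hence $A(t):=t\frac{\dd}{\dd t}M(x(t))-M(x(t))$ is almost nondecreasing. With $L=T^{4/5}$ one finds
$A(t)\ge-CT^{4/5}$ for $t\le2T$. Since the derivative of $M(x(t))/t$ is $A(t)/t^2$, the mean speed
$|x(t)|/t$ is nondecreasing up to errors summable over dyadic times. To leading order, no trajectory
leaves a large ball sooner than its asymptotic speed predicts.

Now suppose that a pair moves away with momentum $p$, and is held behind a barrier with a small
positive internal energy $\varepsilon$. The system leaves the ball of radius $r$ at time $r/|p|$. If
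the pair breaks up much later, the asymptotic speed is $(p^2+2\varepsilon)^{1/2}$, and the outgoing
free motion accounts only for the time $r(p^2+2\varepsilon)^{-1/2}$. The difference is of order
$\varepsilon r$, and by the previous paragraph other trajectories cannot cancel it. A classical pair
would stay trapped forever. A quantum pair does escape, after a time that can exceed every power of
$1/\varepsilon$.

\section{Symmetrized time delay in $N$-body scattering}

\subsection{Sojourn times}\label{sojourn}

We use the following known facts, valid for every number of particles (see also \cite{DG}).
\begin{enumerate}
\item[(F1)] The operators $W^\pm$ exist and are isometric, and their range is the orthogonal
complement of the eigenvectors of $H$ \cite{SS,Graf}.
\item[(F2)] Neither $H$ nor any $H^a$ has a positive eigenvalue \cite{FH}. In particular
$\lambda_\alpha\le0$ for all channels.
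\item[(F3)] The eigenfunction of a simple discrete eigenvalue can locally be chosen continuous in
$V$. It decays exponentially in the $L^2$ sense, locally uniformly in $V$ (the Combes-Thomas
estimate).
\end{enumerate}
The asymptotic speeds are the operators $\vv^\pm:=W^\pm\big(\bigoplus_\alpha|P_a|\big)(W^\pm)^*$.
For a bounded Lipschitz function $G$ on $[0,\infty)$ we set
$$
\|G\|_{\Lip}:=\sup|G|+\sup|G'|,\qquad G_t:=\e^{\ii tH}G(|Q|/t)\,\e^{-\ii tH},\qquad
G_\infty:=G(\vv^+).
$$
By (F1) and the asymptotics of the free evolution, $G_t\to G_\infty$ strongly as $t\to+\infty$.

We begin with an upper bound on free sojourn times which requires no decay of the state. This
matters because $S\varphi$ will have none.

\begin{lemma}\label{free}
Let $n\ge3$, $v_0>0$ and $r\ge1$. If $\varphi\in L^2(\rr^n)$ and $\widehat\varphi$ vanishes for
$|p|<v_0$, then
$$
\int_\rr\dd t\,\big\|\one_{|Q|<r}\,\e^{-\ii tP^2/2}\varphi\big\|^2
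\le2r\big(\varphi,|P|^{-1}\varphi\big)+C\sqrt r\,\|\varphi\|^2,
$$
where $C$ depends only on $n$ and $v_0$.
\end{lemma}

\begin{proof}
Write $\varphi_t:=\e^{-\ii tP^2/2}\varphi$ and
$q_f(\varphi,\varphi'):=\int\dd t\,(\varphi_t,f\varphi'_t)$. Split $\widehat\varphi$ into $2n$ pieces
on each of which some $\pm p_j$ is at least $v_0/\sqrt n$. For such a piece, Plancherel's theorem
shows that the time spent in the slab $|x_j|<\rho$ is $2\rho$ times the expectation of $|P_j|^{-1}$.
Hence the time spent in the ball of radius $\rho$ is at most $C\rho\|\varphi\|^2$, and a dyadic
decomposition gives
\begin{equation}\label{crude}
q_{\jb{x/r}^{-3}}(\varphi,\varphi)\le Cr\|\varphi\|^2.
\end{equation}
So we may assume that $\widehat\varphi\in C_c^\infty$.

Let $f(x):=f_0\big((|x|-r)/\sqrt r\big)$, where $f_0$ is smooth, nonincreasing, equal to $1$ on
$(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $b$ be the radial function with $\nabla b(0)=0$ and
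second radial derivative $f$. Its Hessian satisfies $b''\ge f$, its radial derivative equals a
constant $r'\le r+\sqrt r$ near infinity, and $|\Delta^2b|+|\Delta f|\le Cr^{-1}\jb{x/r}^{-3}$. We
use the Morawetz identity
$$
\ii\big[\tfrac12P^2,\re(\nabla b\cdot P)\big]=P\cdot b''P-\tfrac14\Delta^2b.
$$
Put $\chi:=|P|^{-1}\varphi$. The expectation of $\re(\nabla b\cdot P)$ in $\chi_t$ tends to
$\pm r'(\chi,|P|\chi)$ as $t\to\pm\infty$. With \eqref{crude} this yields
$$
\int\dd t\,(P\chi_t,fP\chi_t)\le2r'\big(\varphi,|P|^{-1}\varphi\big)+C\|\varphi\|^2.
$$
The bounded form $q_f$ is invariant under the free evolution, so it commutes with functions of
$P^2$. Therefore
$$
q_f(\varphi,\varphi)=\re q_f(\chi,P^2\chi)
=\int\dd t\,(P\chi_t,fP\chi_t)-\tfrac12q_{\Delta f}(\chi,\chi).
$$
The last term is $O(\|\varphi\|^2)$ by \eqref{crude}, and $f\ge\one_{|x|<r}$.
\end{proof}

Set $\|\psi\|_*:=\|\psi\|+\|Q\psi\|+\|P\psi\|$. Since $V$ is bounded,
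\begin{equation}\label{growth}
\|P\e^{-\ii tH}\psi\|\le C\|\psi\|_*,\qquad\|\e^{-\ii tH}\psi\|_*\le C\jb t\|\psi\|_*.
\end{equation}
The next proposition is statement (C). It is proved in the appendix.

\begin{proposition}\label{monotone}
Let $G$ be bounded, Lipschitz and nonincreasing. Then, for $1\le t\le s\le\infty$,
$$
(\psi,G_s\psi)\le(\psi,G_t\psi)+C\|G\|_{\Lip}\,t^{-1/20}\|\psi\|_*^2.
$$
\end{proposition}

To apply it to less localized states we introduce, for $t\ge1$, the norm
$$
\|\psi\|_{(t)}:=\inf_\chi\big(\|\psi-\chi\|+t^{-1/40}\|\chi\|_*\big).
$$
It is nonincreasing in $t$, and $t^{-1/40}\|\psi\|\le\|\psi\|_{(t)}\le\|\psi\|$. Applying
Proposition \ref{monotone} to an almost optimal $\chi$, we obtain for $\|\psi\|\le2$
\begin{equation}\label{mono}
\big(\psi,(G_t-G_s)\psi\big)\ge-C\|G\|_{\Lip}\|\psi\|_{(t)},\qquad1\le t\le s\le\infty.
\end{equation}

We can now bound the time delay from below. The vector $\xi$ in the statement describes a motion
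which is slower than $v$ while it crosses the ball, and ends up faster than $v+\sigma$.

\begin{proposition}\label{lower}
Let $0<v_0<v_1$, $r\ge\max(1,v_0^2)$ and $t_1:=r/v_0$. Let $\varphi$ be a normalized incoming state
with energy support in $[v_0^2/2,\infty)$, and $\psi:=W^-\varphi$. Let $\sigma,\eta\in(0,1]$ and
$[v,v+\sigma]\subset[v_0,v_1]$. Suppose that $\xi\in\HH$ satisfies $\|\xi\|\le1$ and
\begin{enumerate}
\item[(a)] $\|\psi\|_{(\sqrt r)}\le\eta$ and $\|\xi\|_{(\sqrt r)}\le\eta$,
\item[(b)] $\|\one_{|Q|>vt_1}\e^{-\ii t_1H}\xi\|\le\eta$,
\item[(c)] $\one_{[v+\sigma,\infty)}(\vv^+)\xi=\xi$.
\end{enumerate}
Then
$$
\tau_r(\varphi)\ge r\big(v_1^{-2}\sigma\,|(\xi,\psi)|^2-C\sqrt\eta\,\big),
$$
where $C$ depends only on $v_0$, $v_1$ and, locally uniformly, on $V$.
\end{proposition}

\begin{proof}
Note that $\eta\ge r^{-1/80}$ by (a), so that $r^{-1/2}\le\sqrt\eta$. Put $F(w):=1/\max(w,v_0)$. By
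(F2), both $\varphi$ and $S\varphi$ have speed at least $v_0$ in each channel. Since
$\psi=W^+S\varphi$, Lemma \ref{free} gives
\begin{equation}\label{reference}
\tfrac12\big[T_r^0(\varphi)+T^0_r(S\varphi)\big]
\le r\big(\psi,[F(\vv^-)+F(\vv^+)]\psi\big)+Cr\sqrt\eta.
\end{equation}

Let $T_r^\pm$ be the contributions of $\pm t>0$ to $T_r(\varphi)$. For $c>0$ set
$G^c(w):=\min\big(1,(c-w)_+/\sqrt\eta\big)$, which is at most $\one_{w<c}$. The change of variables
$t=r/c$ and \eqref{mono} give
$$
T_r^+\ge r\int_{v_0}^{\sqrt r}\frac{\dd c}{c^2}\,\big(\psi,G^c_{r/c}\psi\big)
\ge r\int_{v_0}^{\sqrt r}\frac{\dd c}{c^2}\,\big(\psi,G^c_{t_1}\psi\big)-Cr\sqrt\eta.
$$
Moreover $\int_{v_0}^{\sqrt r}c^{-2}G^c(w)\,\dd c\ge F(w+\sqrt\eta)-r^{-1/2}$. Hence
\begin{equation}\label{forward}
T_r^+\ge r(\psi,F_{t_1}\psi)-Cr\sqrt\eta.
\end{equation}
Complex conjugation commutes with $H$, preserves $\|\cdot\|_{(t)}$ and exchanges $\vv^+$ and $\vv^-$.
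So \eqref{forward} and \eqref{mono}, applied to $\overline\psi$, give
\begin{equation}\label{backward}
T_r^-\ge r\big(\psi,F(\vv^-)\psi\big)-Cr\sqrt\eta.
\end{equation}

Now let $G(w):=\min\big(\sigma,(v+\sigma-w)_+\big)$ and $K:=G_{t_1}-G_\infty$. The function
$F-v_1^{-2}G$ is nonincreasing. Applying \eqref{mono} to it, and using
\eqref{reference}--\eqref{backward}, we get
$$
\tau_r(\varphi)\ge r\big(v_1^{-2}(\psi,K\psi)-C\sqrt\eta\,\big).
$$
By (b) and (c), $\|K\xi-\sigma\xi\|\le\eta$. Put $\zeta:=(\xi,\psi)$ and apply \eqref{mono} to $G$ and
the vector $\psi-\zeta\xi$. This gives
$$
(\psi,K\psi)\ge2\re\big[\zeta(\psi,K\xi)\big]-|\zeta|^2(\xi,K\xi)-C\eta\ge\sigma|\zeta|^2-C\eta,
$$
and the claim follows.
\end{proof}

\subsection{Excitation of a pair}\label{excitation}

From now on $a$ is the decomposition into the two clusters $\{1,2\}$ and $\{3,\ldots,N\}$. Other
pairs are treated by relabelling. We use orthonormal coordinates $x=(z,z',y)$, where $z\in\rr^d$ and
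$z'$ are internal to the two clusters and $y=x_a\in\rr^d$. Then
$$
H=H_a+I,\qquad H_a=h+h'+\tfrac12P_y^2,
$$
where $h$ and $h'$ are the Hamiltonians of the clusters and $I$ is the sum of the intercluster
potentials. After rescaling the arguments of the potentials, $h=\frac12P_z^2+V_{12}(z)$ and
$$
I=\sum_{i\le2<j}V_{ij}\big(y+\ell_{ij}(z,z')\big).
$$
The maps $\ell_{ij}$ are linear, and $\ell_{13}(z,z')=\kappa z+\ell'(z')$ with $\kappa\neq0$.

\begin{definition}
A \emph{pair channel} is a channel $\alpha$ with $\Phi_\alpha=u_0\otimes\Theta$, where $u_0$ and
$\Theta$ are eigenfunctions of $h$ and $h'$ for simple discrete eigenvalues $\lambda$ and
$\lambda'$. If $N=3$, then $\Theta=1$ and $\lambda'=0$. We set
$$
\cD_\alpha:=\big\{\varphi\in L^2(\rr^d)\mid\widehat\varphi\in
C^\infty_c\big(\{p\mid\tfrac12p^2+\lambda+\lambda'>0\}\big)\big\}.
$$
We denote by $\gamma$ the channel with clusters $\{1\}$, $\{2\}$, $\{3,\ldots,N\}$ and eigenfunction
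$\Theta$, and put $S_{\gamma\alpha}:=(W_\gamma^+)^*W^-_\alpha$.
\end{definition}

For $N=3$, every two-cluster channel with a simple negative eigenvalue is a pair channel. For $N=4$
the definition covers the collision of two bound pairs. Ground states provide pair channels as soon
as both clusters bind.

Fix two indices $\iota,\iota'$, a rational number $e<0$ and an integer $n\ge1$. Let $\cO$ be the open
set of interactions for which the $\iota$-th eigenvalue $\lambda$ of $h$ and the $\iota'$-th
eigenvalue $\lambda'$ of $h'$ are discrete and simple, with $\lambda+\lambda'>e$. Let $\alpha$ be the
corresponding channel, and
$$
\cK:=\Big\{\varphi\;\Big|\;\|\varphi\|=1,\ \|\jb y^{d+2}\varphi\|\le n,\
\supp\widehat\varphi\subset\big\{\tfrac1n\le\tfrac12p^2+e\le n\big\}\Big\}.
$$
The set $\cK$ is compact in $L^2$. There are countably many pairs $(\cO,\cK)$. If $\alpha$ is a pair
channel of $V$ and $\varphi\in\cD_\alpha$ is normalized, then for a suitable choice of
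$\iota,\iota',e$ we have $V\in\cO$ and $\varphi\in\cK$ for all large $n$. The boundary of $\cO$ is
nowhere dense. So, to prove a generic statement, it is enough to prove a statement for each
$(\cO,\cK)$ on a dense open subset of $\cO$.

For $\varphi\in\cK$ one has the standard free estimate
\begin{equation}\label{minvel}
\big\|\one_{|y|\le c|t|}\,\e^{-\ii tP^2/2}\varphi\big\|\le C|t|^{-d-2},
\end{equation}
with $c>0$ depending on $\cK$. By (F3) and Cook's method it follows that, for $s\ge1$,
$$
\big\|W^-_\alpha\varphi-\e^{-\ii sH}\e^{\ii sH_a}(\Phi_\alpha\otimes\varphi)\big\|\le Cs^{1-\mu}.
$$
Thus $W_\alpha^-\varphi$ is norm continuous in $(V,\varphi)\in\cO\times\cK$, for a locally continuous
choice of $\Phi_\alpha$. The approximating vector has $\|\cdot\|_*$-norm $O(s)$ by \eqref{growth}.
Choosing $s=r^{1/(80\mu)}$ we get
\begin{equation}\label{localized}
\|W_\alpha^-\varphi\|_{(\sqrt r)}\le Cr^{-(\mu-1)/(80\mu)}.
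\end{equation}
The same Cook argument, for states with smooth Fourier transform compactly supported away from the
collision planes, shows that the isometry $W^+_\gamma$ is strongly continuous in $V\in\cO$.

We shall also use the dispersive bound
\begin{equation}\label{dispersive}
\big\|U(y+\ell_{ij})\big(\Xi\otimes\e^{-\ii tP^2/2}g\big)\big\|
\le C|t|^{-d/2}\|U\|_{L^2}\|\Xi\|\,\|g\|_{L^1},\qquad\Xi\in L^2(X^a).
\end{equation}
If the intercluster potentials have compact support, it shows that
$\Omega:=\slim_{t\to+\infty}\e^{\ii tH}\e^{-\ii tH_a}$ exists. Since $d\ge3$, it also gives for
$t\ge1$
\begin{equation}\label{cook}
\big\|\big(\e^{-\ii tH}\Omega-\e^{-\ii tH_a}\big)(\Xi\otimes g)\big\|
\le Ct^{-1/2}\|\Xi\|\,\|g\|_{L^1},
\end{equation}
with a constant \emph{independent of $V_{12}$}.

The next lemma says that after a small perturbation every state of $\cK$ excites a given zero-energy
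state of the pair.

\begin{lemma}\label{kick}
Let $V\in\cO$ have compactly supported intercluster potentials, and let $hu=0$ with $u$ a normalized
Schwartz function. After an arbitrarily small perturbation of $V_{13}$ by an element of $C_c^\infty$,
there exist $c>0$ and normalized functions $g_1,\ldots,g_m$ with
$\widehat g_i\in C_c^\infty(\rr^d\setminus\{0\})$ such that
$$
\max_i\big|\big(\Omega(u\otimes\Theta\otimes g_i),W_\alpha^-\varphi\big)\big|\ge c
\quad\text{for all }\varphi\in\cK.
$$
\end{lemma}

\begin{proof}
We place small bumps far away on the path of the incoming wave, and compute their effect to first
order.

(i) \emph{Choice of momenta.} The form factor
$$
\mathcal F(k):=\int\overline u\,u_0\,\e^{\ii\kappa k\cdot z}\,\dd z
\int|\Theta|^2\e^{\ii k\cdot\ell'(z')}\,\dd z'
$$
is real analytic by (F3). It is not identically zero: the second factor equals $1$ at $k=0$, and
$\overline uu_0\not\equiv0$ by unique continuation. On the manifold of pairs $(p,q)$ with
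$q^2=p^2+2\lambda>0$ one has $p\ne q$, and the maps $(p,q)\mapsto q-p$ and $(p,q)\mapsto p$ are
submersions. Hence, for a dense set of $p$, there is a $q$ on the corresponding sphere with
$\mathcal F(q-p)\ne0$.

The functions $\widehat\varphi$, $\varphi\in\cK$, are normalized, uniformly Lipschitz, and supported
in a fixed shell on which $p^2+2\lambda>0$. So there is $c_0>0$ such that each $|\widehat\varphi|$ is
at least $c_0$ on some ball of radius $c_0$. We can therefore choose distinct points
$p_1,\ldots,p_m$ in the shell, and points $q_1,\ldots,q_m$, such that
$$
\max_i|\widehat\varphi(p_i)|\ge c_0\ \text{ on }\cK,\qquad q_i^2=p_i^2+2\lambda,\qquad
\mathcal F(q_i-p_i)\neq0.
$$
Moving $q_i$ slightly on its sphere, we may assume that it is parallel neither to $p_i$ nor to any
$p_i-p_j$ with $j\ne i$. Choose a real $w\in C_c^\infty(\rr^d)$ with $\widehat w(q_i-p_i)\ne0$ for all
$i$. Choose normalized $g_i^0$ such that $\widehat g_i^{\,0}$ is a smooth nonnegative bump around
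$q_i$. If its support is small enough, it contains no vector parallel to $p_i$ or to $p_i-p_j$, and
$$
b_i:=2\pi\int\dd q\;\delta\big(\tfrac12q^2-\tfrac12p_i^2-\lambda\big)\,
\widehat g_i^{\,0}(q)\,\widehat w(q-p_i)\,\mathcal F(q-p_i)\neq0.
$$

(ii) \emph{The perturbation.} For large $T$ put $w_j:=w(y+\ell_{13}+Tp_j)$ and
$$
\widetilde H:=H+T^{-J}\sum_jw_j.
$$
This is a perturbation of $V_{13}$ whose seminorms of order $k$ are $O(T^{\mu+k-J})$. Given a
neighbourhood of $V$, we fix $J\ge d+1$ so large that the perturbed interaction lies in it for large
$T$. Define $g_i$ by $\e^{\ii TP^2/2}g_i=g_i^0(\cdot+Tp_i)$. Fix $i$ and $\varphi\in\cK$, let
$\widetilde\Omega$ and $\widetilde W^-_\alpha$ be the wave operators of $\widetilde H$, and set
$$
\xi(t):=\e^{-\ii tH_a}(u\otimes\Theta\otimes g_i),\quad
\psi_0(t):=\e^{-\ii tH_a}(u_0\otimes\Theta\otimes\varphi),\quad
\psi(t):=\e^{-\ii t\widetilde H}\widetilde W^-_\alpha\varphi.
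$$
All estimates below are uniform in $\varphi\in\cK$. Since $u\perp u_0$, the product
$(\xi(t),\psi(t))$ tends to $0$ as $t\to-\infty$. As $t\to+\infty$ it tends to the amplitude
$\mathcal A:=\big(\widetilde\Omega(u\otimes\Theta\otimes g_i),\widetilde W^-_\alpha\varphi\big)$.
Thus
$$
\mathcal A=-\ii\int\dd t\,\big((\widetilde H-H_a)\xi(t),\psi(t)\big).
$$

Write $s:=t+T$. The classical positions of $\xi(t)$ are $y=-Tp_i+sq$ with
$q\in\supp\widehat g^{\,0}_i$. By (i), their distance to the origin and to the points $-Tp_j$,
$j\ne i$, is at least a constant times $T+|s|$. Non-stationary phase and the rapid decay of
$u\otimes\Theta$ give
$$
\|I\xi(t)\|+\sum_{j\ne i}\|w_j\xi(t)\|=O\big((T+|s|)^{-\infty}\big),\qquad
\|w_i\xi(t)\|=O\big(\jb s^{-\infty}\big).
$$
For $t\le-T/2$, Cook's method with \eqref{minvel} and \eqref{dispersive} gives
$$
\|\psi(t)-\psi_0(t)\|\le C\big(T^{-d-1}+T^{-J}\big).
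$$
Altogether
\begin{equation}\label{born}
\mathcal A=-\ii T^{-J}\Big[\int_{|s|\le T/2}\dd t\,\big(w_i\xi(t),\psi_0(t)\big)+O(T^{-d-1})\Big].
\end{equation}

(iii) \emph{The main term.} Uniformly in $y$,
$$
\big(\e^{-\ii tP^2/2}\varphi\big)(y)
=(\ii t)^{-d/2}\e^{\ii y^2/2t}\big[\widehat\varphi(y/t)+O(|t|^{-1})\big].
$$
Put $t=s-T$ and $y=Y-Tp_i$. Up to a phase depending only on $T$, the right-hand side multiplied by
$T^{d/2}$ converges to $\widehat\varphi(p_i)\,\e^{\ii p_i\cdot Y-\ii sp_i^2/2}$ for bounded $(s,Y)$,
and it is uniformly bounded for $|s|\le T/2$. In the variables $(s,z,z',Y)$ the function $w_i\xi$
does not depend on $T$, again up to a phase, and its product with $u_0\otimes\Theta$ is integrable.
By dominated convergence, the integral in \eqref{born} multiplied by $T^{d/2}$ is, up to a phase and
an error $o(1)$,
$$
\widehat\varphi(p_i)\int\dd s\,\dd z\,\dd z'\,\dd Y\;
\overline{u\,\big(\e^{-\ii sP^2/2}g_i^0\big)(Y)}\;w(Y+\ell_{13})\,u_0|\Theta|^2\,
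\e^{\ii p_i\cdot Y-\ii s(p_i^2/2+\lambda)}.
$$
Taking the Fourier transform in $Y$ shows that this equals $\widehat\varphi(p_i)\,b_i$. Choose $i$
with $|\widehat\varphi(p_i)|\ge c_0$. Then $|\mathcal A|\ge\frac12c_0|b_i|T^{-J-d/2}$ for large $T$,
uniformly on $\cK$. It remains to fix one such $T$.
\end{proof}

We now lift the zero-energy state into the continuum, where it becomes a resonance. We write $k$ for
the momentum conjugate to $z$, and identify the intercluster space of $\gamma$ with the space of the
variables $(z,y)$.

\begin{lemma}\label{resonance}
Each nonempty open subset of $\cO$ contains interactions $V^R$, defined for large $R$ and converging
in $\cO$ as $R\to\infty$, with the following properties. Put $\varepsilon:=R^{-3}$ and
$\Delta_R:=[\varepsilon-R^{-4},\varepsilon+R^{-4}]$. There are $f_R\in L^2(\rr^d)$ with $\|f_R\|\le1$
and $\widehat f_R$ supported in $\{\frac12k^2\in\Delta_R\}$, and there are $u$, $g_1,\ldots,g_m$ and
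$c>0$ as in Lemma \ref{kick} and independent of $R$, such that for the interaction $V^R$:
\begin{enumerate}
\item[(a)] $\max_i\big|\big(W^+_\gamma(f_R\otimes g_i),W^-_\alpha\varphi\big)\big|\ge c/2$ for all
$\varphi\in\cK$.
\item[(b)] For $t\ge1$ and $g\in L^1\cap L^2$ with $\|g\|\le1$,
$$
\big\|\e^{-\ii tH}W^+_\gamma(f_R\otimes g)
-\e^{-\ii t(\varepsilon+\lambda')}u\otimes\Theta\otimes\e^{-\ii tP^2/2}g\big\|
\le Ct^{-1/2}\|g\|_{L^1}+t\,O(R^{-\infty}).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By the density of $C^\infty_c$ and Lemmas \ref{zero} and \ref{kick}, the open set contains an
interaction $V$ with compactly supported intercluster potentials for which the conclusion of Lemma
\ref{kick} holds. Let $V^R$ be obtained by adding $\varepsilon\chi(z/R)$ to $V_{12}$, with $\chi$ as in
Lemma \ref{zero}. The seminorms of this term are $O(R^{\mu-3})$, so $V^R\to V$. The new pair
Hamiltonian $h_R$ satisfies
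$$
\|(h_R-\varepsilon)u\|=\varepsilon\big\|\big(1-\chi(z/R)\big)u\big\|=O(R^{-\infty}).
$$
Hence $u_R:=\one_{\Delta_R}(h_R)u=u+O(R^{-\infty})$, and
$\e^{-\ii th_R}u_R=\e^{-\ii t\varepsilon}u+t\,O(R^{-\infty})$ for $t\ge1$.

By (F1) and (F2) for two particles, $u_R$ is the image under the outgoing wave operator of $h_R$ of a
function $f_R$ with the stated properties. Let $\Omega_R$ be the operator $\Omega$ for $V^R$. The
chain rule for wave operators gives
$$
W^+_\gamma(f_R\otimes g)=\Omega_R(u_R\otimes\Theta\otimes g).
$$
So (b) follows from \eqref{cook}. As \eqref{cook} is uniform in $R$ and $V^R\to V$ uniformly, we also
have $\Omega_R(u_R\otimes\Theta\otimes g_i)\to\Omega(u\otimes\Theta\otimes g_i)$. Together with Lemma
\ref{kick} and the continuity of $W^-_\alpha\varphi$, this proves (a).
\end{proof}

\subsection{Time delay}\label{delay}

We come to the main result. A state $\varphi\in\cD_\alpha$ is regarded as an incoming state with no
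component in the other channels.

\begin{theorem}\label{main}
Let $N\ge3$, $d\ge3$ and $1<\mu<2$. The following holds for a generic interaction. For every pair
channel $\alpha$ and every normalized $\varphi\in\cD_\alpha$ there is a sequence $\rho_n\to\infty$
such that, for all large $n$,
\begin{equation}\label{large}
\tau_r(\varphi)\ge r^{1-1/n}\qquad\text{for all }r\in[\rho_n,\rho_n^{\,n}].
\end{equation}
In particular
$$
\limsup_{r\to+\infty}r^{-\theta}\tau_r(\varphi)=+\infty\qquad\text{for every }\theta<1.
$$
\end{theorem}

\begin{proof}
Fix $\cO$ and $\cK$, and hence $n$. It suffices to show that each nonempty open subset of $\cO$
contains a nonempty open set of interactions for which \eqref{large} holds for all $\varphi\in\cK$,
with some $\rho_n\ge n$. We take $V^R$ from Lemma \ref{resonance} and check the hypotheses of
Proposition \ref{lower}. The constants below do not depend on $R$.

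Choose $v_0\le(2/n)^{1/2}$ and $v_1$ such that all $\widehat g_i$ are supported in
$2v_0\le|p|\le v_1/2$. Put
$$
\sigma:=\frac\varepsilon{8v_1},\qquad\eta:=\sigma^8.
$$
Let $\chi_0$ be smooth and supported in $[-3,-1]$, with $0\le\chi_0\le1$ and
$\sum_{j\in\mathbb Z}\chi_0(\cdot-j)=1$. Define
$$
g_{ij}:=\chi_0(|P|/\sigma-j)\,g_i,\qquad\xi_{ij}:=W^+_\gamma(f_R\otimes g_{ij}).
$$
Only $O(1/\sigma)$ of the $g_{ij}$ are nonzero, and we keep only these. For large $R$ they satisfy
$[j\sigma,(j+1)\sigma]\subset[v_0,v_1]$ and $\|\jb y^lg_{ij}\|\le C_l\sigma^{-l}$ for all $l$. In
particular $\|g_{ij}\|_{L^1}\le C\sigma^{-d}$. By Lemma \ref{resonance}.(a), for each
$\varphi\in\cK$ there is a pair $(i,j)$ with
\begin{equation}\label{overlap}
|(\xi_{ij},W^-_\alpha\varphi)|\ge c_1\sigma.
\end{equation}

We apply Proposition \ref{lower} with $\xi=\xi_{ij}$ and $v=j\sigma$. On the support of
$\widehat f_R\otimes\widehat g_{ij}$ one has
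$$
k^2+p^2\ge\varepsilon+(v-3\sigma)^2\ge(v+\sigma)^2.
$$
So hypothesis (c) holds, for $V^R$ and for every other interaction in $\cO$.

Let $\rho:=R^A$, where $A$ is a large constant, and let $r\in[\rho,\rho^n]$. Use Lemma
\ref{resonance}.(b) at the time $t_0:=R^{6d+50}$. Its right-hand side is then $o(\eta)$. By
\eqref{growth}, $\xi_{ij}$ is thus within $o(\eta)$ of a vector of $\|\cdot\|_*$-norm $O(t_0)$, and
$$
\|\xi_{ij}\|_{(\sqrt r)}\le o(\eta)+Ct_0\,r^{-1/80}.
$$
Together with \eqref{localized}, this gives hypothesis (a) with $\eta/2$ in place of $\eta$, provided
that $A$, and then $R$, are large enough.

Next use Lemma \ref{resonance}.(b) at the time $t_1=r/v_0$. Since $t_0\le t_1\le R^{An}/v_0$, its
right-hand side is again $o(\eta)$. The function $\e^{-\ii tP^2/2}g$ differs in norm from
$(\ii t)^{-d/2}\e^{\ii y^2/2t}\widehat g(y/t)$ by at most $\|y^2g\|/2t$. Therefore
$$
\big\|\one_{|y|>(v-\sigma)t_1}\,\e^{-\ii t_1P^2/2}g_{ij}\big\|\le\frac C{\sigma^2t_1},\qquad
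\big\|\one_{|x^a|>\sigma t_1}\,u\otimes\Theta\big\|\le\frac C{\sigma t_1}.
$$
Hence hypothesis (b) also holds with $\eta/2$ in place of $\eta$.

For fixed $R$ there are finitely many $\xi_{ij}$, and $r$ and $\varphi$ range over compact sets. The
vectors $\xi_{ij}$ and $W^-_\alpha\varphi$ and the operators $\e^{-\ii t_1H}$ depend continuously on
the interaction. So, on a neighbourhood of $V^R$, hypotheses (a)--(c) hold as stated and
\eqref{overlap} holds with $c_1/2$. On this neighbourhood Proposition \ref{lower} gives
$$
\tau_r(\varphi)\ge r\big(c_2\sigma^3-C\sigma^4\big)\ge c_3\,rR^{-9},\qquad
\varphi\in\cK,\quad r\in[\rho,\rho^n].
$$
If $A>9n$ and $R$ is large, the right-hand side is at least $r^{1-1/n}$, and $\rho\ge n$.
\end{proof}

\begin{remark}
The free sojourn times enter the proof only through the upper bound \eqref{reference}. So the theorem
also holds for Smith's definition \cite{Smith}, where one subtracts the flight time
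$r\big(\psi,[(\vv^-)^{-1}+(\vv^+)^{-1}]\psi\big)$, $\psi=W^-\varphi$. Since \eqref{large} holds on long
intervals, averaging $\tau_r$ over $[r,2r]$ does not restore convergence either.
\end{remark}

\begin{remark}
We make no claim for $\mu\ge2$, where the proof of Lemma \ref{zero} breaks down, nor within the class
of central potentials, since the perturbation in Lemma \ref{kick} is not radial. The theorem concerns
expectation values in smooth incoming states. It does not exclude convergence for other states, or for
matrix elements between a smooth incoming and a smooth outgoing state.
\end{remark}

\subsection{Stationary formulas}\label{stationary}

Let $\beta$ be a channel whose intercluster space has dimension $n_\beta$. The spectral
transformation $\U_\beta$ of $H_\beta$ is given by
$$
(\U_\beta f)(E,\omega):=\big(2(E-\lambda_\beta)\big)^{(n_\beta-2)/4}\,
\widehat f\Big(\sqrt{2(E-\lambda_\beta)}\,\omega\Big),\qquad E>\lambda_\beta,\quad
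\omega\in\mathbb S^{n_\beta-1},
$$
and we extend $\U_\beta f$ by zero for $E\le\lambda_\beta$. The scattering matrix is defined by
$$
(\U_\gamma S_{\gamma\alpha}\varphi)(E)=S_{\gamma\alpha}(E)\,(\U_\alpha\varphi)(E).
$$
The Eisenbud-Wigner operator is $-\ii S(E)^*\frac{\dd S}{\dd E}(E)$. To measure regularity in the
energy we set
$$
D_s(\varphi):=\Big(\int\dd E\,\big\|(\U_\gamma S_{\gamma\alpha}\varphi)(E+s)
-(\U_\gamma S_{\gamma\alpha}\varphi)(E)\big\|^2\Big)^{1/2}.
$$

\begin{theorem}\label{matrix}
Let $N\ge3$, $d\ge3$ and $1<\mu<2$. Let $\varpi$ be a function with $\varpi(s)\ge s$ for small $s>0$
and $\varpi(s)\to0$ as $s\searrow0$. The following holds for a generic interaction and every pair
channel $\alpha$.
\begin{enumerate}
\item[(a)] For every nonzero $\varphi\in\cD_\alpha$ one has
$\limsup_{s\searrow0}D_s(\varphi)/\varpi(s)=+\infty$.
\item[(b)] For every nonzero $g\in C^\infty(\mathbb S^{d-1})$ and every open interval
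$\Delta\subset(0,\infty)$, there is no constant $C$ such that
$$
\|S_{\gamma\alpha}(E')g-S_{\gamma\alpha}(E)g\|\le C\varpi(|E'-E|)
\quad\text{for almost all }E,E'\in\Delta.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\cO$ and $\cK$, and consider the following property of an interaction in $\cO$: for each
$\varphi\in\cK$ there is $s\in(0,1/n)$ with $D_s(\varphi)>n\varpi(s)$. The vector
$S_{\gamma\alpha}\varphi$ is weakly continuous in $(V,\varphi)$, and $D_s$ is unaffected by a shift of
the energy variable by $\lambda'$. So $D_s(\varphi)$ is lower semicontinuous in $(V,\varphi)$. Since
$\cK$ is compact, the property is open. To prove (a) it is enough to show that it holds for $V^R$ when
$R$ is large.

Let $\varphi\in\cK$, $f:=\U_\gamma S_{\gamma\alpha}\varphi$ and $n':=n+|e|$. By energy conservation
$f$ is supported in $0<E-\lambda'\le n'$. Let $\omega_z$ be the $z$-component of $\omega$, so that
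$\frac12k^2=(E-\lambda')|\omega_z|^2$, and put
$$
\Gamma:=\big\{(E,\omega)\mid0<E-\lambda'\le n',\ (E-\lambda')|\omega_z|^2\in\Delta_R\big\}.
$$
Lemma \ref{resonance}.(a) gives $\|\one_\Gamma f\|\ge c/2$. For fixed $\omega$ the section of $\Gamma$
is empty unless $|\omega_z|^2\ge\varepsilon/2n'$. It is therefore an interval of length at most
$4n'/R$. Hence the translates $\Gamma_j$ of $\Gamma$ by $s_j:=5n'j/R$ in the variable $E$ are disjoint.
As $\|f\|\le1$, there is $j$ with $1\le j\le1+16/c^2$ and $\|\one_{\Gamma_j}f\|\le c/4$. Then
$$
D_{s_j}(\varphi)\ge\|\one_\Gamma f\|-\|\one_{\Gamma_j}f\|\ge c/4.
$$
Since $c$ does not depend on $R$ and $s_j=O(1/R)$, the property holds for large $R$.

For (b), take $\varphi\in\cD_\alpha$ with $(\U_\alpha\varphi)(E)=\chi(E)g$, where
$0\ne\chi\in C_c^\infty(\Delta)$. The stated bound would give $D_s(\varphi)=O(\varpi(s))$ for almost all
small $s$. We may assume $\varpi$ continuous and nondecreasing, by replacing it with a larger function.
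As $D_s$ is continuous in $s$, the bound then holds for all small $s$, which contradicts (a).
\end{proof}

\begin{remark}
Take $\varpi(s)=1/|\ln s|$ near $0$. Then, generically, $S_{\gamma\alpha}(\cdot)g$ is H\"older continuous
on no interval of positive energies. Moreover $S_{\gamma\alpha}\varphi\notin\cD(\jb Q^\theta)$ for all
$\theta>0$ and all nonzero $\varphi\in\cD_\alpha$. Indeed, for $\theta\le1$, membership in this space
and the compact energy support would give $D_s(\varphi)=O(s^\theta)$ by interpolation. Thus the
hypothesis $S\varphi\in\cD_2$ of \cite{GT,RT} generically holds for none of these states. This is
compatible with the smoothness of break-up amplitudes away from the collision planes \cite{Sk92},
because the resonances accumulate on the plane $k=0$.
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{monotone}]
By density we may assume that $\psi$ is a Schwartz function with $\|\psi\|_*=1$. Then
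$\psi_t:=\e^{-\ii tH}\psi$ is a Schwartz function, and we write $\jb Y_t:=(\psi_t,Y\psi_t)$. It is enough
to prove that, for large $T$ and $T\le s\le2T$,
\begin{equation}\label{dyadic}
(\psi,G_s\psi)\le(\psi,G_T\psi)+C\|G\|_{\Lip}T^{-1/20}.
\end{equation}
For bounded $T$ this is trivial, and the general case follows by summing over dyadic intervals and
letting $s\to\infty$. Put
$$
L:=T^{4/5},\qquad\Lambda:=T^{9/10},\qquad\eta:=T^{-1/20},
$$
and let $M$ be given by Lemma \ref{convex}.

(i) \emph{The observable.} For $0\le t\le2T$ set
$$
B:=\ii[H,M]=\re(\nabla M\cdot P),\qquad A=A(t):=tB-M.
$$
The Heisenberg derivative of $A$ is
$$
\partial_tA+\ii[H,A]=t(K+Z),\qquad K:=P\cdot M''P\ge0,\qquad
Z:=-\tfrac14\Delta^2M-\nabla M\cdot\nabla V,
$$
and $|Z|\le CL^{-2}$. The operator $A$ is of first order. It generates the flow of $t\nabla M$,
multiplied by a smooth Jacobian factor and a phase. This group preserves the Schwartz space, on which
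$A$ is therefore essentially selfadjoint. The bounds on $M$ give, with $\HH^1$ the Sobolev space,
$$
\|[A,P]f\|\le CTL^{-1}\|f\|_{\HH^1},\qquad
|(f,[A,K]f')|\le CTL^{-2}\|f\|_{\HH^1}\|f'\|_{\HH^1}.
$$
By the first bound and Gronwall's lemma, the norm of $\e^{\ii sA}$ in $\HH^1$ is at most
$\e^{C|s|T/L}$. The second bound and \eqref{growth} then yield, for real $s_1,s_2$,
\begin{equation}\label{commute}
\big|\jb{\e^{\ii s_1A}K\e^{\ii s_2A}}_t-\jb{\e^{\ii(s_1+s_2)A}K}_t\big|
\le C|s_2|\,TL^{-2}\,\e^{C(|s_1|+|s_2|)T/L}.
\end{equation}

(ii) \emph{$A$ is rarely smaller than $-\Lambda$.} Define
$$
f(w):=L^{-1/2}\e^{-(w+\Lambda)^2/L^2},\qquad F(w):=\int_w^\infty f(w')^2\,\dd w'.
$$
The function $F$ is nonnegative, bounded uniformly in $T$, and at least a fixed positive constant on
$(-\infty,-\Lambda]$. Write $f(w)=\int\phi(s)\e^{\ii sw}\dd s$ and $\varrho:=\phi*\phi$. Then
$$
|\phi(s)|\le CL^{1/2}\e^{-L^2s^2/4},\qquad|\varrho(s)|\le C\e^{-L^2s^2/8},\qquad
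F(w)=F(0)-\int\varrho(s)\,\frac{\e^{\ii sw}-1}{\ii s}\,\dd s.
$$
Duhamel's formula gives
$$
\frac\dd{\dd t}\jb{F(A)}_t=-t\int\dd s\,\varrho(s)\int_0^1\dd\theta\,
\big\langle\e^{\ii\theta sA}(K+Z)\e^{\ii(1-\theta)sA}\big\rangle_t.
$$
The contribution of $Z$ to the double integral is $O(L^{-3})$. Since $T\le L^2$, the exponential in
\eqref{commute} is absorbed by the Gaussians. So the contribution of $K$ equals
$\jb{f(A)^2K}_t+O(TL^{-4})$. For the same reason
$$
0\le\jb{f(A)Kf(A)}_t
=\iint\dd s_1\dd s_2\,\phi(s_1)\phi(s_2)\jb{\e^{\ii s_1A}K\e^{\ii s_2A}}_t
=\jb{f(A)^2K}_t+O(TL^{-4}).
$$
Therefore
$$
\frac\dd{\dd t}\jb{F(A)}_t\le CT^2L^{-4}=CT^{-6/5}.
$$
At $t=0$ one has $A=-M$. Since $M\le|x|+CL$ and $\Lambda/L=T^{1/10}$,
$$
\jb{F(-M)}_0\le C\|\one_{|Q|\ge\Lambda/4}\psi\|^2+F(-\Lambda/2)\le C\Lambda^{-2}.
$$
As $F^2\le CF$, we conclude that
\begin{equation}\label{rare}
\|F(A)\psi_t\|\le CT^{-1/10},\qquad0\le t\le2T.
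\end{equation}

(iii) \emph{Localization in the speed.} Fix a real $b_0\in C_c^\infty(\rr)$ with $\int b_0^2=1$. For
$c\in\rr$ and $T\le t\le2T$ let $b_c:=b_0\big((M/t-c)/\eta\big)$. The commutator $[A,b_c]$ is a
multiplication operator of norm at most $C/\eta$. Hence
$$
\|[F(A),b_c]\|\le\|\varrho\|_{L^1}\|[A,b_c]\|\le\frac C{L\eta},\qquad\|Ab_c\psi_t\|\le CT,
$$
where the second bound uses \eqref{growth}. Together with \eqref{rare}, the first bound gives
$$
\|\one_{A<-\Lambda}\,b_c\psi_t\|\le C\|F(A)b_c\psi_t\|\le CT^{-1/10}.
$$
Splitting the spectrum of $A$ at $-\Lambda$ we obtain, uniformly in $c$,
\begin{equation}\label{positive}
\jb{b_cAb_c}_t\ge-\Lambda\|b_c\psi_t\|^2-\|Ab_c\psi_t\|\,\|\one_{A<-\Lambda}\,b_c\psi_t\|
\ge-CT^{9/10}.
\end{equation}

(iv) \emph{Conclusion.} Extend $G$ by $G(0)$ to the negative half-line, and let $\widetilde G$ be its
convolution with $\eta^{-1}b_0(\cdot/\eta)^2$. The Heisenberg derivative of $\widetilde G(M/t)$ is
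$t^{-2}\re\big(\widetilde G'(M/t)A\big)$. Moreover $\re(b_c^2A)=b_cAb_c$, because $[b_c,[b_c,A]]=0$.
Since $G'\le0$ and $\int|G'|\le2\sup|G|$, the bound \eqref{positive} gives
$$
\frac\dd{\dd t}\jb{\widetilde G(M/t)}_t
=\frac1{\eta t^2}\int\dd c\;G'(c)\,\jb{b_cAb_c}_t\le C\|G\|_{\Lip}\,\eta^{-1}T^{-11/10}.
$$
The integral of the right-hand side over $[T,2T]$ is $C\|G\|_{\Lip}T^{-1/20}$. Finally
$$
\big|\widetilde G(M/t)-G(|x|/t)\big|\le C\|G\|_{\Lip}(\eta+L/T)\le C\|G\|_{\Lip}T^{-1/20},
$$
and \eqref{dyadic} follows.
\end{proof}

\end{document}
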